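\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Aa}{\mathrm{aa}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\stp}{\mathrm{stp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\ccl}{\mathrm{ccl}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\cat}{{}^\frown}

\title{Finite determinacy and stability}
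\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate finite determinacy, the tameness condition of stationary logic, in the stability hierarchy. Every countable unstable theory has a model of size $\aleph_1$ that is not finitely determinate, while every model of a countable superstable theory without the dimensional order property is finitely determinate. Neither implication reverses. For classes closed under naming elementary substructures, finite determinacy and stability coincide. As an application, all models of a universal relational theory are finitely determinate if and only if the theory is monadically stable.
\end{abstract}

\maketitle

\section{Introduction}

A theory with a single countable model may have uncountable models that encode a good deal of set theory. The standard example is dense linear order. Given a set $S$ of countable limit ordinals, there is a dense order, written as a continuous increasing union of countable initial segments $(t_\alpha:\alpha<\omega_1)$, in which $t_\delta$ has a supremum exactly when $\delta\in S$. A first-order property of the pair (model, countable subset) then recovers $S$ modulo the club filter. The same can happen in an $\omega$-stable theory. If $\pi:X\to D^2$ has infinite fibers, then by deciding which fibers are uncountable one can write any such order onto $D$.

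The natural setting for this phenomenon is {\em stationary logic} $L(\Aa)$, introduced by Shelah \cite{ShQ} and developed by Barwise, Kaufmann, and Makkai \cite{BKM}. Its quantifier $\Aa\,t$ says ``for a club of countable subsets $t$.'' A structure is {\em finitely determinate} if, roughly, no formula holds on a stationary, costationary family of countable subsets. This notion, due to Kaufmann (see \cite{Kau}), was studied by Eklof and Mekler \cite{EM}, who showed that it gives a well-behaved model theory and that all modules have it. Ordinals have it too \cite{Mek}. On the other side, stationary sets were used in \cite{STW} to prove that the theories of linear orders and of Boolean algebras are undecidable in $L(\Aa)$; see also \cite{Her}.

These results treat particular classes, and they leave the general problem of which first-order theories have only finitely determinate models. Combase studied this for $\omega$-stable theories. As we recall it, his result covers the non-multidimensional case; we have not been able to consult his work, and we claim no priority for that case. There are two basic questions. Does instability always produce a definable stationary, costationary family? Does the structure theory for superstable theories always exclude one? The first is not answered by the usual many-models arguments, as their invariants are not expressed by single formulas. The second is not answered by decomposing a given model, as a model of a superstable theory without the dimensional order property (NDOP) need not be prime over a tree of countable models.

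We answer both questions affirmatively. The terms in the following theorem are explained in \S\ref{s:not} and in Definitions \ref{def:G} and \ref{def:chains}.

\begin{theorem}\label{thm:main}
For a complete theory $T$ in a countable language, each of the following conditions implies the next.
\begin{enumerate}
\item $T$ is superstable with NDOP.
\item $T$ has stable chains.
\item Every model of $T$ is $\G$-stable.
\item Every model of $T$ is finitely determinate.
\item Every model of $T$ of size $\aleph_1$ is finitely determinate.
\item $T$ is stable.
\end{enumerate}
\end{theorem}

In particular, every model of a classifiable theory is finitely determinate. By contrast, the theories of real closed fields, $p$-adically closed fields, pseudofinite fields, and the random graph all have models that are not.

Theorem \ref{thm:main} does not give an exact criterion for a single stable theory, and we leave that open. Section \ref{s:ex} shows that (4) lies strictly between (1) and (6) even among $\omega$-stable theories, and that it is not preserved by reducts. Under a mild closure condition we do get an exact answer.

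\begin{theorem}\label{thm:class}
Let $\K$ be a class of structures in countable languages that is closed under elementary equivalence. Suppose $(N,P)\in\K$ whenever $P\preceq N\in\K$. The following are equivalent.
\begin{enumerate}
\item Every member of $\K$ is finitely determinate.
\item Every member of $\K$ of size $\aleph_1$ is finitely determinate.
\item Every member of $\K$ has a stable theory.
\item Every member of $\K$ is $\G$-stable.
\end{enumerate}
\end{theorem}

This applies to abelian structures, and so recovers the theorem of Eklof and Mekler on modules. It also shows that the monadically stable theories of Baldwin and Shelah \cite{BS} are exactly those whose expansions by unary predicates are all finitely determinate. From this we obtain the following.

\begin{theorem}\label{thm:her}
Let $T$ be a universal theory in a countable relational language. Then every model of $T$ is finitely determinate if and only if every completion of $T$ is monadically stable.
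\end{theorem}

In Section 2, we use finite satisfiability to detect a stationary set in an Ehrenfeucht--Mostowski model of any unstable theory. Section 3 introduces free types and uses them to eliminate the quantifier $\Aa$ from $\G$-stable structures. In Section 4 we complete the proof of Theorem \ref{thm:main} and give the examples. Section 5 proves Theorems \ref{thm:class} and \ref{thm:her}.

Several of the methods have precedents. Coding a stationary set by ladders is Shelah's \cite{Shc}. The back-and-forth system in Section 3 is modeled on Poizat's treatment of pairs \cite{Poi}, and the interplay there between forking and countable definable sets is in the spirit of Lachlan's two-cardinal theorem \cite{Lac}. The connection between NDOP and stability of elementary pairs is due to Bouscaren \cite{Bou}. We need a version for longer chains, which we prove directly.

\subsection{Notation}\label{s:not}
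All languages are countable. Formulas of $L(\Aa)$ may contain variables $s,t,u$ for countable subsets, atomic formulas $x\in s$, and the quantifier $\Aa\,s$. We have $M\models\Aa\,s\,\phi(s)$ if the countable $s\subseteq M$ satisfying $\phi$ contain a {\em club}, that is, a cofinal family closed under unions of countable chains. The structure $M$ is {\em finitely determinate} if it satisfies
$$\Aa\,s_1\dots\Aa\,s_n\,\forall x\,\big(\Aa\,t\,\phi(x,\bar s,t)\vee\Aa\,t\,\neg\phi(x,\bar s,t)\big)$$
for every $L(\Aa)$-formula $\phi$. Countable structures are trivially finitely determinate. We use the fact from \cite{BKM} that a countable $L(\Aa)$-theory with a model has a model of size at most $\aleph_1$.

Letters $x,y,z,a,b,\dots$ may denote tuples, and $y\in t$ means that all entries of $y$ lie in $t$. In a stable theory we work with imaginaries inside a monster model $\C$, and we write $A\ind_C B$ for non-forking independence. We use the basic properties of forking from \cite{Shc} without comment.

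\section{Finite satisfiability and unstable theories}

The difficulty in an arbitrary unstable theory is that the skeleton of an Ehrenfeucht--Mostowski model need not be definable. We therefore need a property of a countable subset $t$ that is unaffected by Skolem terms. The one we use says that each $\phi$-type over $t$ that is realized in the model has realizations that do not split over $t$.

\subsection{A linear order}

Fix a set $S$ of countable limit ordinals. Order $K=\omega_1\times\Q$ lexicographically and put $K_\alpha=\alpha\times\Q$. For each $\gamma\in S$, choose an $\omega$-sequence $\lambda_\gamma$ that is unbounded in $K_\gamma$, has all its entries in $K_\gamma$, and has $\lambda_\gamma(0)\in K_1$.

\begin{definition}
Let $I$ be the set of all sequences
$$\rho\cat\langle q,k_1,\dots,k_n\rangle,$$
where $n\ge 0$, $q\in K_1$, each $k_i\in K$, and $\rho$ is either empty or is $\lambda_\gamma$ for some $\gamma\in S$. Order $I$ lexicographically, with each sequence preceding its proper extensions. For $0<\alpha<\omega_1$, let $I_\alpha$ consist of those sequences in $I$ whose entries all lie in $K_\alpha$ and for which $\rho$ is empty or is $\lambda_\gamma$ with $\gamma<\alpha$.
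\end{definition}

The sets $I_\alpha$ are countable and form a continuous increasing chain with union $I$.

\begin{lemma}\label{l:order}
Let $\delta<\omega_1$ be a limit ordinal.
\begin{enumerate}
\item Suppose $\delta\notin S$. Let $b$ be a finite tuple from $I$ and let $J\subseteq I$ be countable. Then there is a tuple $b'$ with the same order type as $b$ over $I_\delta$ such that, for each finite $F\subseteq J$, the order type of $b'$ over $F$ is realized in $I_\delta$.
\item Suppose $\delta\in S$. Then there is a nonempty convex set $C\subseteq I\setminus I_\delta$ without endpoints, which has a countable subset $C_0$ that is cofinal and coinitial in it, such that a point of $I_\delta$ lies strictly between $C$ and any given point outside $C$. There are points of $I_\delta$ on both sides of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $J\supseteq I_\delta$. Let $c\in I\setminus I_\delta$. Since $\delta\notin S$, some entry of $c$ is outside $K_\delta$. The part $\sigma$ of $c$ before the first such entry belongs to $I_\delta$. The points of $I_\delta$ below $c$ are exactly those that are less than $\sigma$ or extend $\sigma$, where $\sigma$ counts as extending itself.

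Each cut of $I_\delta$ containing an entry of $b$ is thus described by some $\sigma\in I_\delta$. Fix one $\sigma$ for each such cut. Form $b'$ by replacing the entries in that cut, in order, by points $\sigma\cat\langle k\rangle$, where $k$ exceeds every entry of every member of $J$. Leave the entries of $b$ in $I_\delta$ unchanged. Then $b$ and $b'$ have the same order type over $I_\delta$. Moreover, the points of $J$ below $\sigma\cat\langle k\rangle$ are again those that are less than $\sigma$ or extend $\sigma$.

Let $F\subseteq J$ be finite. Enlarge it to contain the entries of $b$ in $I_\delta$, as well as points of $I_\delta$ separating the cuts under consideration. Write $\sigma=\sigma^-\cat\langle k_0\rangle$. If $k'>k_0$ is close enough to $k_0$, then $\sigma^-\cat\langle k'\rangle$ belongs to $I_\delta$ and lies in the same cut of $F$ as the points $\sigma\cat\langle k\rangle$. There are infinitely many such $k'$, so the order type of $b'$ over $F$ is realized in $I_\delta$.

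(2) Let $C$ be the set of members of $I$ extending $\lambda_\delta$, and let $C_0=\{\lambda_\delta\cat\langle q\rangle:q\in K_1\}$. If $c<C$, then every sufficiently long finite initial segment of $\lambda_\delta$ lies between $c$ and $C$. If $c>C$ and $c$ first differs from $\lambda_\delta$ at position $n$, then $\langle\lambda_\delta(0),\dots,\lambda_\delta(n),k\rangle$ lies between $C$ and $c$ for any $k\in K_\delta$ above $\lambda_\delta(n+1)$. The remaining assertions are immediate.
\end{proof}

\subsection{Detecting the stationary set}

\begin{definition}
Fix a formula $\phi(x,y)$. For a set $t$, write
\begin{align*}
x\equiv_t x' &\quad\text{for}\quad \forall y\in t\,(\phi(x,y)\leftrightarrow\phi(x',y)),\\
y\equiv^t y' &\quad\text{for}\quad \forall x\in t\,(\phi(x,y)\leftrightarrow\phi(x,y')).
\end{align*}
Let $\Ext_\phi(t)$ be the formula
$$\Aa\,u\,\forall x\,\exists x'\,\Big(x'\equiv_t x\wedge\forall y,y'\in u\,\big(y\equiv^t y'\rightarrow(\phi(x',y)\leftrightarrow\phi(x',y'))\big)\Big).$$
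\end{definition}

\begin{proposition}\label{p:unstable}
Suppose $\phi(x,y)$ has the order property in $T$, and let $S$ be a set of countable limit ordinals. Then $T$ has a model $M$ of size $\aleph_1$, which is the union of a continuous increasing chain of countable submodels $M_\alpha$, such that for every limit $\delta<\omega_1$,
$$M\models\Ext_\phi(M_\delta)\quad\Longleftrightarrow\quad\delta\notin S.$$
If $S$ is stationary and costationary, then $M$ is not finitely determinate.
\end{proposition}

\begin{proof}
After adding dummy variables to $\phi$, choose an indiscernible sequence $(a_i:i\in I)$ in a Skolemization of $T$ such that $\phi(a_i,a_j)$ holds if and only if $i<j$. Let $M$ be its Skolem hull, and let $M_\alpha$ be the hull of $(a_i:i\in I_\alpha)$. Every tuple from $M$ has the form $\tau(a_b)$, where $\tau$ is a tuple of terms and $b$ is a finite tuple from $I$. Put $t=M_\delta$.

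First suppose $\delta\notin S$. Let $u\subseteq M$ be countable, and choose a countable $J\subseteq I$ whose hull contains $u$. Given $x=\tau(a_b)$, take $b'$ as in Lemma \ref{l:order}(1) and put $x'=\tau(a_{b'})$. By indiscernibility, $x'\equiv_t x$, and $\tp(x'/u)$ is finitely satisfied in $t$. So if $y,y'\in u$ and $\phi(x',y)\wedge\neg\phi(x',y')$ holds, then the same formula holds of a tuple from $t$ in place of $x'$, and $y\not\equiv^t y'$. Thus $\Ext_\phi(t)$ holds.

Now suppose $\delta\in S$, and take $C$ and $C_0$ as in Lemma \ref{l:order}(2). Let $u$ be any countable set containing $a_i$ for all $i\in C_0$. Let $x=a_c$ for some $c\in C$, and suppose $x'=\tau(a_b)$ satisfies $x'\equiv_t x$. Choose $l\in I_\delta$ below $C$ and above every entry of $b$ that is below $C$. Choose $r\in I_\delta$ above $C$ and below every entry of $b$ that is above $C$. Finally, choose $c_1<c_2$ in $C_0$ such that every entry of $b$ in $C$ lies strictly between them.

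As $x'\equiv_t a_c$, we have $\neg\phi(x',a_l)\wedge\phi(x',a_r)$. No entry of $b$ lies in $[l,c_1]$ or in $[c_2,r]$, so indiscernibility gives $\neg\phi(x',a_{c_1})\wedge\phi(x',a_{c_2})$. However, $c_1$ and $c_2$ lie in the same cut of $I_\delta$, and so $a_{c_1}\equiv^t a_{c_2}$. Thus $\Ext_\phi(t)$ fails.

For the last sentence, every club of countable subsets of $M$ contains $M_\delta$ for a club of $\delta<\omega_1$. Hence neither $\Aa\,t\,\Ext_\phi(t)$ nor $\Aa\,t\,\neg\Ext_\phi(t)$ holds.
\end{proof}

\section{Free types}

We now turn to the positive direction. We isolate a monotone instance of the quantifier $\Aa$, and show that if the structure it defines is stable, then every other instance reduces to it.

\subsection{The quantifier $\G$}

\begin{definition}[$\G$-stability]\label{def:G}
For a formula $\eta(z,y,w)$, where $z$ and $y$ are finite tuples, let $\G zy\,\eta$ abbreviate $\Aa\,t\,\exists z\,\forall y\in t\,\eta(z,y,w)$. So it says that any countably many of the conditions $\eta(z,y,w)$, as $y$ varies, have a common solution $z$.

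Let $L(\G)$ be the closure of first-order logic under this operation, and let $M^\G$ be the expansion of $M$ by a relation for each $L(\G)$-formula. We call $M$ {\em $\G$-stable} if the first-order theory of $M^\G$ is stable.
\end{definition}

\begin{definition}
A countable set $t\subseteq M$ is {\em closed} if $t\preceq M^\G$ and, for each $L(\G)$-formula $\eta$ and each $w\in t$,
$$M\models\exists z\,\forall y\in t\,\eta(z,y,w)\rightarrow\G zy\,\eta(z,y,w).$$
\end{definition}

Each failure of a formula $\G zy\,\eta(z,y,w)$ is witnessed by a countable set, so the closed sets contain a club.

For the rest of Section 3, fix a $\G$-stable structure $M$. Let $M^*=(M^\G)^\eq$, let $L^*$ be its language, and let $\C$ be a monster model of its theory $T^*$. Types and forking refer to $T^*$. For every $L^*$-formula $\eta$, the condition $\G zy\,\eta$ is defined in $M^*$ by an $L^*$-formula, as one sees by passing to real representatives. In other models of $T^*$, we use $\G zy\,\eta$ to denote that $L^*$-formula. Thus any first-order implication between such formulas that holds in $M^*$ holds in $\C$.

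Call a definable set $\theta(z,w)$ {\em small} if $\neg\G zy\,(\theta(z,w)\wedge z\ne y)$. In $M^*$ the small sets are the countable definable sets.

\begin{definition}
For $A\subseteq\C$, let $\ccl(A)$ be the union of the small $A$-definable sets.
\end{definition}

Finite sets are countable, as are finite products and countable unions of countable sets. It follows that $\ccl$ is a closure operator and that $\acl(A)\subseteq\ccl(A)$.

Let $T^P$ be the common theory of the pairs $(M^*,t^\eq)$ with $t$ closed. Every model $(N,P)$ of $T^P$ has the following properties.
\begin{itemize}
\item[(P1)] $P\preceq N$.
\item[(P2)] If $w\in P$ and $\exists z\,\forall y\in P\,\eta(z,y,w)$, then $\G zy\,\eta(z,y,w)$.
\item[(P3)] If $w\in N$ and $\G zy\,\eta(z,y,w)$, then for each finite $F\subseteq N$ there is $z\in N$ satisfying $\eta(z,y,w)$ for all $y$ from $P\cup F$.
\end{itemize}
By (P2), every small $P$-definable subset of $N$ lies in $P$. By (P3), no other definable subset of $N$ lies in $P$ unless it is small.

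\subsection{Free types and clean types}

Types in this subsection may have countably many variables. By stability, for each formula $\delta(z,y)$ we may fix a formula $\epsilon_\delta(y,e)$ such that each global $\delta$-type is defined by $\epsilon_\delta(y,e)$ for a unique imaginary $e$. A global type $p$ is then determined by its {\em code} $(e_\delta)_\delta$, which is a canonical base for $p$. The set of codes is type-definable.

\begin{definition}[Free type]
A global type $p(z)$ with code $(e_\delta)_\delta$ is {\em free} if for every finite set $\Delta$ of formulas,
$$\C\models\G z\,(y_\delta)_{\delta\in\Delta}\ \bigwedge_{\delta\in\Delta}\big(\delta(z,y_\delta)\leftrightarrow\epsilon_\delta(y_\delta,e_\delta)\big).$$
Here $z$ is restricted to the finitely many variables occurring in $\Delta$.
\end{definition}

Freeness is a type-definable condition on the code, and realized types are free.

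\begin{lemma}\label{l:free}
\leavevmode
\begin{enumerate}
\item Let $(N,P)\models T^P$ be $\aleph_1$-saturated, and let $p$ be a free type whose code lies in a countable $E\subseteq N$. Then $p|(P\cup E)$ is realized in $N$.
\item Let $p$ be a free type whose code lies in $B$. Then every realization of $p|B$ realizes $p|\ccl(B)$.
\item Let $A$ be countable, and let $u$ be a countable tuple with a coordinate $e\notin\ccl(A)$. Then $\tp(u/A)$ has a free extension whose restriction to that coordinate is not realized in $\C$.
\item Let $\C\preceq\C'$, and let $q'\in S(\C')$ be free with code $u'$. If $\tp(u'/\C)$ is free, then so is $q'|\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The type $p|(P\cup E)$ is expressed by countably many formulas of the pair over $E$. They are finitely satisfiable by freeness and (P3).

(2) Fix $\delta(z,y)$ and a small $B$-definable set $X$ of tuples $y$. Write the formula $\forall y\in X\,(\delta(z,y)\leftrightarrow\epsilon_\delta(y,e_\delta))$ as $\psi(z,v)$, with $v\in B$. In $M^*$, a true $\G$-formula provides a common solution over any small set of parameters, so the same holds in $\C$. Apply this to the freeness of $p$ for $\{\delta,\psi\}$. We obtain $z$ that agrees with $p$ on $\delta(z,y)$ for all $y\in X$, and also on $\psi(z,v)$. The first condition says that $\psi(z,v)$ holds. Hence $\psi(z,v)\in p|B$, which suffices.

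(3) Every finite subset of $M$ lies in a closed set. So by compactness there is an $\aleph_1$-saturated $(N,P)\models T^P$ with $A\subseteq P$ and $N\preceq\C$. No formula of $\tp(e/A)$ is small, so $\tp(u/A)$ has a realization $u'$ in $N$ whose relevant coordinate is outside $P$. By (P2), the global non-forking extension of $\tp(u'/P)$ is free, and it is as required.

(4) Let $r=\tp(u'/\C)$, and fix a finite $\Delta$. Let $\chi(u)\in r$ be the formula expressing freeness for $\Delta$. For $\delta\in\Delta$, let $d_\delta(y)$ be a formula over $\C$ defining $\{y\in\C:\epsilon_\delta(y,u_\delta)\in r\}$. Then $d_\delta$ is the $\delta$-definition of $q'|\C$. As $r$ is free, we have
$$\G u\,(y_\delta)_\delta\ \Big(\chi(u)\wedge\bigwedge_{\delta\in\Delta}\big(\epsilon_\delta(y_\delta,u_\delta)\leftrightarrow d_\delta(y_\delta)\big)\Big).$$
In $M^*$, such a statement implies
$$\G z\,(y_\delta)_\delta\ \bigwedge_{\delta\in\Delta}\big(\delta(z,y_\delta)\leftrightarrow d_\delta(y_\delta)\big).$$
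Indeed, given a countable set of parameters, first choose $u$ and then use $\chi(u)$ to choose $z$. The implication therefore holds in $\C$.
\end{proof}

\begin{definition}[Clean type]
Let $A$ be countable and algebraically closed. We say $\tp(b/A)$ is {\em clean} if $b\ind_A e$ for every $e\in\ccl(A)$.
\end{definition}

Clean types are easy to find. Suppose $A$ and $b$ are countable and lie in an $\aleph_1$-saturated model $N$. By local character there is a countable, algebraically closed $E$ with $A\subseteq E\subseteq\ccl(A)\cap N$ and $b\ind_E\ccl(A)\cap N$. Since $\ccl(E)=\ccl(A)$ and $N$ is $\aleph_1$-saturated, $\tp(b/E)$ is clean.

The next proposition is the main point of this section. It says that small definable sets are the only obstruction to freeness.

\begin{proposition}\label{p:clean}
The global non-forking extension of a clean type is free.
\end{proposition}

\begin{proof}
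We use the fundamental order \cite{LP}. The {\em class} of a type over a model is the set of formulas $\delta(z,y)$ that have an instance in the type. An extension to a larger model is non-forking if and only if it has the same class.

Let $p\in S(A)$ be clean. The codes of the free global extensions of $p$ form a type-definable set, which is nonempty because realized types are free. Omitting $\delta$ from the class is the first-order condition $\forall y\,\neg\epsilon_\delta(y,e_\delta)$ on the code. So by compactness and Zorn's Lemma, $p$ has a free global extension $q$ whose class is minimal under inclusion among all such extensions. Let $u$ be the code of $q$.

We claim that $u\subseteq\ccl(A)$. Otherwise, by Lemma \ref{l:free}(3), there is a tuple $u'\equiv_A u$ in some $\C'\succeq\C$ such that $\tp(u'/\C)$ is free and $u'\not\subseteq\C$. Then $u'$ is the code of a free type $q'\in S(\C')$ that extends $p$ and has the same class as $q$. By Lemma \ref{l:free}(4), $q'|\C$ is a free extension of $p$. Its class is contained in that of $q'$, and so is equal to it by minimality. Thus $q'$ does not fork over $\C$, and its code $u'$ lies in $\C$. This is a contradiction.

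Since $p$ is clean and $\acl(Au)\subseteq\ccl(A)$, the restriction of $q$ to $\acl(Au)$ does not fork over $A$. As $q$ does not fork over $Au$, it is the non-forking extension of $p$.
\end{proof}

\subsection{Eliminating the stationary quantifier}

We can now describe the types that are realized independently from $P$ in a model of $T^P$. The description does not mention $P$.

\begin{lemma}\label{l:key}
Let $(N,P)\models T^P$ be $\aleph_1$-saturated. Let $A_0\subseteq A\subseteq N$ be countable, where $A_0\subseteq P$ is algebraically closed and $A\ind_{A_0}P$. If $b\in N$ and $\tp(Ab/A_0)$ is clean, then there is $b'\in N$ with $b'\equiv_A b$ and $Ab'\ind_{A_0}P$.
\end{lemma}

\begin{proof}
Choose $E$ with $A\subseteq E\subseteq\ccl(A)\cap N$ such that $\tp(b/E)$ is clean. By Proposition \ref{p:clean} and Lemma \ref{l:free}(1), there is $b'\equiv_E b$ in $N$ with $b'\ind_E P$.

Let $d$ be a finite tuple from $P$. Choose $D$ with $A_0\subseteq D\subseteq\ccl(A_0)\cap N$ such that $\tp(d/D)$ is clean, and note that $D\subseteq P$. From $A\ind_{A_0}P$ we get $d\ind_D A$. By Proposition \ref{p:clean} and Lemma \ref{l:free}(2), $d$ is independent from $\ccl(AD)$ over $D$. In particular $d\ind_D E$. We also have $b'\ind_{ED}d$, so $Ab'\ind_D d$ by transitivity. Finally, $\tp(Ab'/A_0)$ is clean, so $Ab'\ind_{A_0}D$. Hence $Ab'\ind_{A_0}d$.
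\end{proof}

\begin{proposition}\label{p:pair}
Let $\bar R$ be a finite list of new unary predicates on the home sort. For every first-order formula $\phi(x)$ of $L^*\cup\{P,\bar R\}$, there is a first-order formula $\phi^-(x)$ of $L^*\cup\{\bar R\}$ with the following property. Whenever $(N,P)\models T^P$, the predicates $\bar R$ name subsets of $P$, and $c\in P$, we have
$$(N,P,\bar R)\models\phi(c)\quad\Longleftrightarrow\quad(P,\bar R)\models\phi^-(c).$$
\end{proposition}

\begin{proof}
Let $(N,P,\bar R)$ and $(N',P',\bar R')$ be $\aleph_1$-saturated structures of this kind. By compactness, it suffices to show that if $c\in P$ and $c'\in P'$ have the same type in $(P,\bar R)$ and $(P',\bar R')$, then they have the same type in the full structures.

Consider the $L^*$-elementary bijections $f:A\to A'$ between countable subsets of $N$ and $N'$ that satisfy the following conditions, where $A_0=A\cap P$ and $A_0'=A'\cap P'$.
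\begin{itemize}
\item $A_0$ is algebraically closed and $f(A_0)=A_0'$.
\item $f|A_0$ is elementary from $(P,\bar R)$ to $(P',\bar R')$.
\item $A\ind_{A_0}P$ and $A'\ind_{A_0'}P'$.
\end{itemize}
These maps preserve $P$ and $\bar R$, and one of them has domain $\acl(c)$ and sends $c$ to $c'$. We show that they form a back-and-forth system.

Let $f$ be such a map, and let $b\in N$. Choose a countable, algebraically closed $D$ with $A_0\subseteq D\subseteq P$ and $Ab\ind_D P$. By saturation, extend $f|A_0$ to a map $g:D\to P'$ that is elementary from $(P,\bar R)$ to $(P',\bar R')$. As $\tp(A/A_0)$ is stationary, $f\cup g$ is $L^*$-elementary, and it belongs to our family. So we may assume $Ab\ind_{A_0}P$.

Since $\ccl(A_0)\cap N\subseteq P$, the type $\tp(Ab/A_0)$ is clean. Realize $f(\tp(b/A))$ in $N'$ and apply Lemma \ref{l:key}. This gives a realization $b'$ with $A'b'\ind_{A_0'}P'$. By independence, $b\in P$ only if $b\in A_0$, and likewise for $b'$. Thus $f\cup\{(b,b')\}$ belongs to the family. The other direction is symmetric.
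\end{proof}

\begin{theorem}\label{t:elim}
Let $M$ be $\G$-stable. Then every $L(\Aa)$-formula $\phi(x,\bar s)$ is equivalent in $M$, for all $x$ and all countable sets $\bar s$, to a first-order formula of $(M^\G,\bar s)$. Moreover, $M$ is finitely determinate.
\end{theorem}

\begin{proof}
We argue by induction on formulas, and only the quantifier $\Aa$ needs attention. Suppose $\phi(x,\bar s,t)$ is equivalent to a first-order formula of $(M^\G,\bar s,t)$. Apply Proposition \ref{p:pair} to that formula, with $t$ as $P$ and $\bar s$ as $\bar R$, to get $\phi^-(x,\bar s)$.

Fix $x$ and countable sets $\bar s$. The closed sets $t$ that contain $x$ and each set in $\bar s$, and satisfy $(t,\bar s)\preceq(M^\G,\bar s)$, contain a club. For all such $t$,
$$M\models\phi(x,\bar s,t)\iff(t^\eq,\bar s)\models\phi^-(x)\iff(M^*,\bar s)\models\phi^-(x).$$
So $\Aa\,t\,\phi$ is equivalent to $\phi^-$, which can be rewritten without imaginaries. This completes the induction. In the same way $\Aa\,t\,\neg\phi$ is equivalent to $\neg\phi^-$, which gives finite determinacy.
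\end{proof}

\section{The main theorem}

We return to Theorem \ref{thm:main}. The implication $(3)\Rightarrow(4)$ is Theorem \ref{t:elim}, the implication $(4)\Rightarrow(5)$ is trivial, and $(5)\Rightarrow(6)$ follows from Proposition \ref{p:unstable}. The next two subsections give $(2)\Rightarrow(3)$ and $(1)\Rightarrow(2)$. Condition (2) is the following first-order property.

\begin{definition}[Stable chains]\label{def:chains}
$T$ has {\em stable chains} if, whenever $M_0\preceq\dots\preceq M_k$ are models of $T$, no formula of the structure $(M_k,M_0,\dots,M_{k-1})$ orders arbitrarily long finite sequences of tuples from $M_0$.
\end{definition}

Here $\psi$ {\em orders} a sequence $(w_i)$ if $\psi(w_i,w_j)$ holds exactly when $i<j$.

\subsection{If $T$ has stable chains, then its models are $\G$-stable}

The last sentence of the following lemma will be used in Section 5.

\begin{lemma}\label{l:chain}
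Suppose $M$ is not $\G$-stable. Then there are $t_0\preceq\dots\preceq t_k\preceq M$ such that some formula of $(t_k,t_0,\dots,t_{k-1})$ orders arbitrarily long finite sequences of tuples from $t_0$. We may arrange that $(t_j,t_0,\dots,t_{j-1})\preceq(t_k,t_0,\dots,t_{j-1})$ for each $j<k$.
\end{lemma}

\begin{proof}
Some $L(\G)$-formula orders arbitrarily long finite sequences in $M$. Let $k$ be the depth to which $\G$ is nested in it, and choose a closed set $t_0$ containing such sequences of every length. Recursively choose closed sets $t_{j+1}\supseteq t_j$ with
$$(t_{j+1},t_0,\dots,t_j)\preceq(M^\G,t_0,\dots,t_j).$$
For $w\in t_j$, the formula $\exists z\,\eta(z,w)$ holds in $M$ if and only if it has a witness in $t_j$. For $j<k$, we also have
$$M\models\G zy\,\eta(z,y,w)\iff M\models\exists z\in t_{j+1}\,\forall y\in t_j\,\eta(z,y,w).$$
Left to right holds by the choice of $t_{j+1}$, and right to left holds because $t_j$ is closed. By induction on formulas, each $L(\G)$-formula of depth at most $k-j$ is equivalent, on tuples from $t_j$, to a first-order formula of $(t_k,t_0,\dots,t_{k-1})$ that uses only the language of $M$ and the new predicates. Now take $j=0$.
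\end{proof}

\subsection{From NDOP to stable chains}

In this subsection $T$ is superstable with NDOP, we work in $T^\eq$, and $\kappa=2^{\aleph_0}$. An {\em a-model} is an $\aleph_\epsilon$-saturated model; every $\aleph_1$-saturated model is one. A finite tuple $b$ is {\em a-isolated} over $A$ if $\stp(b/F)\vdash\stp(b/A)$ for some finite $F\subseteq A$.

Trees have a root and height at most $\omega$, and $\beta^-$ is the predecessor of a node $\beta$. Subtrees are nonempty and downward closed. For a family $(N_\beta:\beta\in\T)$ and $J\subseteq\T$, we write $N_J$ for $\bigcup_{\beta\in J}N_\beta$.

\begin{definition}\label{def:dec}
A {\em decomposition} of an a-model $M$ is a tree $(N_\beta:\beta\in\T)$ of a-submodels of $M$ with the following properties.
\begin{itemize}
\item The model at the root is a-prime over $\emptyset$.
\item For each successor $\nu$ of $\beta$, the model $N_\nu$ is a-prime over $N_\beta a_\nu$ for some element $a_\nu$.
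\item For each $\beta$, these elements $a_\nu$ form a maximal $N_\beta$-independent set of {\em $\beta$-suitable} elements of $M$. An element is $\beta$-suitable if its type over $N_\beta$ is regular and, unless $\beta$ is the root, is orthogonal to $N_{\beta^-}$.
\end{itemize}
\end{definition}

We use the following standard results; see \cite[Chapters IV, V, X]{Shc} or \cite{HM}.

\begin{fact}\label{f:dec}
\leavevmode
\begin{enumerate}
\item Over any set $A$ there is an a-prime model. It has size at most $|A|+\kappa$, and each of its finite tuples is a-isolated over $A$.
\item If $N\subseteq A$ is an a-model, $b$ is a-isolated over $A$, and $c\ind_N A$, then $c\ind_N Ab$.
\item Any decomposition of $M$ is independent: if a subtree $K$ contains $\nu^-$ but not $\nu$, then $N_\nu\ind_{N_{\nu^-}}N_K$.
\item For any decomposition of $M$, no proper a-submodel of $M$ contains $N_\T$.
\end{enumerate}
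\end{fact}

Two consequences will be useful. First, for subtrees $J\subseteq K$, the type $\tp(N_K/N_J)$ is stationary. This follows from (3) by adding one node at a time, since types over models are stationary. Second, by (1) and (4), $M$ is a-prime over every set $B$ with $N_\T\subseteq B\subseteq M$. Thus any elementary permutation of such a $B$ extends to an elementary embedding of $M$ into itself, and by (4) this is an automorphism.

\begin{lemma}\label{l:indep}
Let $(N_\beta:\beta\in\T)$ be a decomposition of an a-model, and suppose a subtree $\T'$ indexes a decomposition of an a-submodel $M'$. Then $M'\ind_{N_{\T'}}N_\T$.
\end{lemma}

\begin{proof}
Let $b$ be a finite tuple from $M'$, and choose a finite $F\subseteq N_{\T'}$ with $\stp(b/F)\vdash\stp(b/N_{\T'})$. It suffices to show that $\stp(b/F)\vdash\stp(b/N_K)$ for each subtree $K\supseteq\T'$ with $K\setminus\T'$ finite.

Assume this for $K$, and add one node $\nu$. Every realization $b'$ of $\stp(b/F)$ realizes $\stp(b/N_K)$, and so is a-isolated over $N_K$. By Fact \ref{f:dec}(2) and (3), $b'\ind_{N_K}N_\nu$. Hence all such $b'$ have the same strong type over $N_KN_\nu$.
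\end{proof}

\begin{proposition}\label{p:ndop}
If $T$ is superstable with NDOP, then $T$ has stable chains.
\end{proposition}

\begin{proof}
Suppose not, and let $\mu=(2^{2^\kappa})^+$. By compactness there is a chain $\M=(M_k,M_0,\dots,M_{k-1})$ in which some formula orders a sequence $(w_i:i<\mu)$ of tuples from $M_0$. We may assume that $\M$ is $\kappa^+$-saturated and strongly $\kappa^+$-homogeneous. We will find an automorphism of $\M$ that exchanges two of the $w_i$, which is absurd.

We first decompose all of the $M_j$ at once, as symmetrically as possible. A {\em path} is a finite increasing sequence $\beta$ of a-submodels of $M_k$, each enumerated in length $\kappa$ with repetitions allowed. Let $N_\beta$ be its last model. The {\em level} of $\beta$ is the least $\ell$ with $N_\beta\subseteq M_\ell$. The {\em label} of $\beta$ is its type in $\M$. There are at most $2^\kappa$ labels, and the label determines the level.

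For one path $\beta$ of each label, do the following. If $\beta$ has level $\ell$, choose a maximal $N_\beta$-independent set of $\beta$-suitable elements of $M_\ell$, and extend it successively to such sets in $M_{\ell+1},\dots,M_k$. For each element $a$ chosen at the stage for $M_j$, choose an enumerated a-prime model over $N_\beta a$ inside $M_j$. Appending these models to $\beta$ gives the successors of $\beta$. For every other path with the same label, transport these successors by an automorphism of $\M$.

Starting from a model that is a-prime over $\emptyset$ inside $M_0$, these choices generate a tree $\T$. For each $j\le k$, the subtree $\T_j$ of nodes of level at most $j$ is a decomposition of $M_j$.

The number of successors of $\beta$ having a given label depends only on the label of $\beta$. Therefore every label-preserving automorphism of a finite subtree extends, one height at a time, to a label-preserving automorphism $g$ of $\T$. Any such $g$ induces a permutation $\hat g$ of $N_\T$, which maps $N_\beta$ to $N_{g\beta}$ along the enumerations. By Fact \ref{f:dec}(3) and stationarity over models, $\hat g$ is well defined and is elementary in the language of $T$. It preserves each $N_{\T_j}$.

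Put $A=N_{\T_0}$. From here on, types are in the language of $T$.

\begin{claim}
There are $i\ne i'$, a label-preserving automorphism $g$ of $\T$, and an automorphism $f_0$ of $M_0$ that extends $\hat g|A$ and exchanges $w_i$ with $w_{i'}$.
\end{claim}

\begin{proof}[Proof of Claim]
Enumerate $M_0\setminus A$ as $(b_\alpha)$. By superstability, choose finite sets $F_\alpha\subseteq Ab_{<\alpha}$ with $b_\alpha\ind_{F_\alpha}Ab_{<\alpha}$. Call a finite $X\subseteq M_0$ {\em supported} if $F_\alpha\subseteq X$ whenever $b_\alpha\in X$. Every finite subset of $M_0$ lies in a supported set, and the union of two supported sets is supported. By transitivity along the enumeration, every supported $X$ satisfies $X\ind_{X\cap A}A$.

For each $i$, choose a supported $X_i\supseteq w_i$ and a finite subtree $J_i\subseteq\T_0$ with $X_i\cap A\subseteq N_{J_i}$. After thinning to a subsequence of length $\mu$, the $J_i$ form a $\Delta$-system. We may also assume they are enumerated so that the induced maps $J_i\to J_{i'}$ are label-preserving isomorphisms fixing the kernel. Let $v_i$ list $w_i$, $X_i$, and the models $N_\beta$ for $\beta\in J_i$, using the same index set for all $i$.

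By the Erd\H{o}s--Rado Theorem, $\tp(v_iv_{i'})$ is constant on the increasing pairs from some infinite set of indices. As $T$ is stable, $\tp(v_iv_{i'})=\tp(v_{i'}v_i)$ for such a pair. Fix one, and put $X=X_i\cup X_{i'}$ and $J=J_i\cup J_{i'}$. Exchanging $v_i$ with $v_{i'}$ gives an elementary permutation $h$ of $N_J\cup X$. Exchanging $J_i$ with $J_{i'}$ gives a label-preserving automorphism of $J$, which we extend to $g$. The maps $h$ and $\hat g$ agree on $N_J$.

Since $X$ is supported, $X\ind_{N_J}A$. Since $\tp(A/N_J)$ is stationary, it follows that $h\cup(\hat g|A)$ is an elementary permutation of $A\cup X$. It extends to an automorphism $f_0$ of $M_0$.
\end{proof}

Now suppose $j<k$ and $f_j$ is an automorphism of $M_j$ extending $\hat g|N_{\T_j}$. By Lemma \ref{l:indep} and the stationarity of $\tp(N_{\T_{j+1}}/N_{\T_j})$, the map $f_j\cup(\hat g|N_{\T_{j+1}})$ is an elementary permutation of $M_j\cup N_{\T_{j+1}}$. It extends to an automorphism $f_{j+1}$ of $M_{j+1}$. The final map $f_k$ is an automorphism of $\M$ that exchanges $w_i$ with $w_{i'}$.
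\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Two examples}\label{s:ex}

The first example is the one from the introduction, and shows that (6) does not imply (4).

\begin{example}
Let $T_0$ be the $\omega$-stable theory of a map $\pi:X\to D^2$, where $D$ and all fibers are infinite. Let $(D,<)$ be a linear order that is not finitely determinate, and make the fiber over $(a,b)$ uncountable exactly when $a<b$. Then $<$ is $L(\Aa)$-definable in the resulting model $M$. A family of countable subsets of $D$ contains a club if and only if the countable $t\subseteq M$ with $t\cap D$ in that family contain a club. So $M$ is not finitely determinate.
\end{example}

The second shows that (4) implies neither (1) nor (3). The dimensional order property is present, but it is hidden from $L(\Aa)$ as soon as $D$ is uncountable.

\begin{example}
Let $T_1$ expand $T_0$ by disjoint predicates $U_n\subseteq X$ and functions $f_n:U_n\to D$ for $n\in\omega$, such that each $(\pi,f_n):U_n\to D^3$ is a bijection. This theory is complete and $\omega$-stable. The number of points of a fiber lying outside all of the $U_n$ is arbitrary. So when $D$ is countably infinite, we can still code a linear order on $D$ by uncountable fibers. Hence $T_1$ fails (3), and so also (1).

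We check that every model $M$ of $T_1$ is finitely determinate. We may assume $|M|=\aleph_1$. As each formula uses finitely many symbols, we may pass to the reduct with $U_i$ and $f_i$ only for $i<n$. Let $Y_{ab}$ be the part of the fiber over $(a,b)$ outside these $U_i$. Call $s\subseteq M$ {\em full} if it is closed under $\pi$, the $f_i$, and the inverses of the maps $(\pi,f_i)$. Given element and set parameters, fix a countable full $s$ containing them. It suffices to find a club whose members are all conjugate under automorphisms fixing $s$ pointwise.

If $D$ is uncountable, then every $Y_{ab}$ has size $\aleph_1$, as it contains the corresponding fiber of $U_n$. Take the countable full $t\supseteq s$ for which $t\setminus s$ meets $D$ in an infinite set, and also meets $Y_{ab}$ in an infinite set for all $a,b\in t\cap D$. Given two such sets, choose a permutation of $D$ that fixes $s\cap D$ and matches their traces on $D$, and extend it fiber by fiber.

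If $D$ is countable, take the countable $t\supseteq s$ that contain everything outside the uncountable $Y_{ab}$, and for which $t\setminus s$ meets each uncountable $Y_{ab}$ in an infinite set. Any two of these are conjugate under permutations of the sets $Y_{ab}\setminus s$.
\end{example}

Since $T_0$ is a reduct of $T_1$, condition (4) is not preserved by reducts.

\section{Hereditary classes}

The gap between (4) and (6) closes once we are allowed to name elementary substructures.

\begin{proof}[Proof of Theorem \ref{thm:class}]
The implication $(4)\Rightarrow(1)$ is Theorem \ref{t:elim}, and $(1)\Rightarrow(2)$ is trivial. As $\K$ is closed under elementary equivalence, $(2)\Rightarrow(3)$ follows from Proposition \ref{p:unstable}. For $(3)\Rightarrow(4)$, suppose $M\in\K$ is not $\G$-stable. The unstable structure given by Lemma \ref{l:chain} is obtained from $t_k\equiv M$ by naming an elementary substructure $k$ times. So it belongs to $\K$.
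\end{proof}

Recall from \cite{BS} that a complete theory is {\em monadically stable} if every expansion of any of its models by unary predicates is stable. The class of all such expansions in countable languages satisfies the hypotheses of Theorem \ref{thm:class}, which gives the following.

\begin{corollary}\label{c:mon}
A complete theory is monadically stable if and only if every expansion of any of its models by countably many unary predicates is finitely determinate.
\end{corollary}

For hereditary classes, the unary predicates can be removed by a result of Braunfeld and Laskowski.

\begin{fact}[\cite{BL}]\label{f:BL}
A hereditary class of relational structures is stable if and only if it is monadically stable. Here a class has one of these properties if every completion of its common theory does.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:her}]
If every model of $T$ is finitely determinate, then every completion of $T$ is stable by Proposition \ref{p:unstable}. The models of $T$ form a hereditary class, so every completion is monadically stable by Fact \ref{f:BL}. The converse follows from Corollary \ref{c:mon}.
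\end{proof}

For classes of graphs closed under subgraphs, the criterion is nowhere denseness; compare \cite{AA}. The {\em $r$-subdivision} of a graph replaces each edge by a path with $r$ interior vertices.

\begin{corollary}
Let $\K$ be the class of all graphs that omit a given family of finite graphs as (not necessarily induced) subgraphs. Then every graph in $\K$ is finitely determinate if and only if, for every $r$, the $r$-subdivision of some finite clique is not in $\K$.
\end{corollary}

\begin{proof}
If the condition holds, then by Ramsey's Theorem every graph in $\K$ is superflat, and so is stable by \cite{PZ}. Now apply Fact \ref{f:BL} and Theorem \ref{thm:her}. If the condition fails for $r$, then $\K$ contains the $r$-subdivision of the infinite half-graph. This graph is unstable, so Proposition \ref{p:unstable} gives an elementarily equivalent graph that is not finitely determinate, and that graph is also in $\K$.
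\end{proof}

For example, every graph whose finite subgraphs are all planar is finitely determinate, whatever its cardinality.

\end{document}
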